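# The vector-valued Clark–Ocone formula by squeezing the variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Clark–Ocone formula of Mayer-Wolf and Zakai, with uniqueness, for random variables on an abstract Wiener space with values in an arbitrary Banach space. On each partition of time, the standard deviation of a scalar functional and the norm of its adapted gradient lie in a common interval. The length of this interval tends to zero, and polarization gives the formula. The proof uses no stochastic integral, martingale representation or chaos expansion, and it does not need the Radon–Nikodym hypothesis added in the authors' erratum. We also show that the claim withdrawn in the erratum, that the integrand is always a random operator, is false even in a reflexive space.

## 1. Introduction

### Known results

The scalar formula $F=EF+\delta(\Pi\nabla F)$, where $\Pi$ is the projection onto adapted integrands, is due to Clark [Cl] and Ocone [Oc]. For abstract Wiener spaces see [Wu, ÜZ, Os].

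Mayer-Wolf and Zakai [MZ, Theorem 3.4] stated that, for every Banach space $B$ and every $v\in\mathbb D_{2,1}(B)$,
$$v=Ev+\delta(\Pi\nabla v),$$
and that $\Pi\nabla v$ is the only weakly adapted element of $L^2(\mu;L(H,B))$ that represents $v$ in this way.

Maas and van Neerven found two gaps. The erratum to [MZ] withdraws the claim that $\Pi$ takes values in $L^2(\mu;L(H,B))$. It retains the theorem under two additional hypotheses:

- **(a)** $B^{**}$ has the Radon–Nikodym property with respect to $\mu$;
- **(b)** $\Pi\nabla v$ is known to lie in the appropriate operator space.

The space printed in (b) is $L(H,L^2(\mu;B))$, while the context suggests $L^2(\mu;L(H,B))$. Our results cover both readings.

Maas and van Neerven [MvN] proved a different theorem, for UMD spaces and $\gamma$-radonifying gradients, in which the divergence is a vector-valued Itô integral. We do not reprove that theorem.

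### Known proofs

As the erratum observes, the formula in its weak interpretation reduces to the scalar formulas for the variables $\langle v,b^*\rangle$. This reduction is short, and all the work lies in the scalar statement. There are three standard routes to it.

1. **Representation and duality.** One constructs the Itô integral, proves its isometry, identifies it with $\delta$, and proves Itô's representation theorem. Duality then identifies the integrand. This is the route of [MZ], which also needs [MZ2, Proposition 3.14], and of [MvN] and [El, §6.2]. The recent abstract version [Fo] assumes the isometry and the representation property.
2. **Chaos expansion.** One develops multiple Wiener–Itô integrals and computes $\nabla$, $\Pi$ and $\delta$ on them [Nu, §1.3].
3. **Exponentials.** One checks the formula on exponential functionals, by Itô's formula or the $S$-transform, and extends it by totality. See [FOS, NS] for white noise versions.

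In these routes, uniqueness comes from the Itô isometry and the density of simple adapted processes.

### What is new

Theorem 1 below gives the formula and its uniqueness without (a) or (b). Its proof uses none of the tools just listed. It rests on the finite-dimensional inequality
$$|E\nabla g|^2\le\operatorname{Var}g\le E|\nabla g|^2,$$
which we prove by integration by parts. The argument works directly for any continuous resolution of the identity, with no reduction to Brownian motion. The Itô isometry and representation theorem come out as consequences.

The upper bound is the Gaussian Poincaré inequality (see [Ch]), and the lower bound is due to Cacoullos [Ca]. Applying such bounds to martingale differences is the usual tensorization argument. The same block decomposition, with a full Hermite expansion, is used in [AAO] to study discretization errors. It is also well known that Clark–Ocone implies Poincaré [Üs, Remark 6.4.4]. To my knowledge, the reverse deduction by a two-sided squeeze is new.

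Theorem 2, also new to my knowledge, shows that the claim withdrawn in the erratum is false. Thus the theorem as first printed cannot be proved literally. Theorem 1 proves everything in it except that claim. The proof of Theorem 1 does not use Theorem 2.

## 2. Definitions and statements

Let $(W,H,\mu)$ be an abstract Wiener space with Gaussian field $(\delta h)_{h\in H}$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$. An unsubscripted $\|\cdot\|$ is the norm of $L^2(\mu)$ or $L^2(\mu;H)$.

Let $(\pi_t)_{0\le t\le1}$ be an increasing, strongly continuous family of orthogonal projections of $H$, with $\pi_0=0$ and $\pi_1=I$. Let $\mathcal F_t$ be generated by the variables $\delta(\pi_th)$ and the null sets. An element $u\in L^2(\mu;H)$ is *adapted* if $\pi_tu$ is $\mathcal F_t$-measurable for every $t$. The adapted elements form a closed subspace $L^2_a$, and $\Pi$ is the orthogonal projection onto it.

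Let $\mathcal S$ consist of the variables
$$F=\varphi(\delta h_1,\dots,\delta h_m),\quad \varphi\in C_b^\infty(\mathbb R^m),\qquad\text{with}\quad \nabla F=\sum_i\partial_i\varphi(\delta h_1,\dots,\delta h_m)\,h_i .$$
Let $\mathcal S_t$ consist of those with all $h_i\in\pi_tH$. We use two basic facts:

- $\mathcal S_t$ is dense in $L^2(\mathcal F_t)$, by the monotone class theorem.
- The family $\{\delta k:k\perp\pi_tH\}$ is independent of $\mathcal F_t$, since uncorrelated jointly Gaussian families are independent.

For a real Banach space $B$, put $\mathcal S(B)=\mathcal S\otimes B$. As in [MZ], $\mathbb D_{2,1}(B)$ is the completion of $\mathcal S(B)$ in the norm
$$\big(E\|v\|_B^2+E\|\nabla v\|_{L(H,B)}^2\big)^{1/2}.$$

A *random operator* is an element $K$ of $L^2(\mu;L(H,B))$. In [MZ], the definitions of adaptedness, projection and divergence involve $K$ only through the map $b^*\mapsto K^Tb^*$. We therefore call any bounded linear map $B^*\to L^2(\mu;H)$ an *integrand*, and we keep the notation $b^*\mapsto K^Tb^*$. The three definitions are:

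- $K$ is *weakly adapted* if $K^Tb^*\in L^2_a$ for all $b^*\in B^*$.
- $\Pi K$ is the weakly adapted integrand given by $(\Pi K)^Tb^*=\Pi(K^Tb^*)$. This is [MZ, (3.1)–(3.2)].
- $K$ has *divergence* $\delta K=z\in L^2(\mu;B^{**})$ if
$$E(K^Tb^*,\nabla G)=E\big[G\,\langle z,b^*\rangle\big]\qquad\text{for all }G\in\mathcal S,\ b^*\in B^*. \tag{1}$$
This is [MZ, (2.4)], written for the test variables $Gb^*$, which span $\mathcal S(B^*)$.

A separable subspace of $B^{**}$ is normed by countably many elements of $B^*$. Hence (1) determines $z$ almost surely. The same observation, applied to $Kh$ for $h$ in a countable dense set, shows that a random operator is determined almost surely by its integrand.

**Theorem 1.** *Let $B$ be any Banach space and let $v\in\mathbb D_{2,1}(B)$. Then $\Pi\nabla v$ has a divergence, and*
$$v=Ev+\delta(\Pi\nabla v).$$
*Moreover, $\Pi\nabla v$ is the only weakly adapted integrand $K$ with $v=Ev+\delta K$.*

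In particular, [MZ, Theorem 3.4] holds word for word, with no condition on $B$, whenever its right-hand side is defined in the sense of that paper, that is, whenever $\Pi\nabla v$ is a random operator.

**Theorem 2.** *On classical Wiener space with its usual filtration, there are a separable reflexive space $B$ and a variable $v\in\mathbb D_{2,1}(B)$, with $v$ and $\nabla v$ bounded, such that $\Pi\nabla v$ belongs to neither $L^2(\mu;L(H,B))$ nor $L(H,L^2(\mu;B))$. No weakly adapted random operator $K$ satisfies $v=Ev+\delta K$.*

## 3. Proof of Theorem 1

We begin with the classical variance bounds. The interpolation used for the upper bound is standard; compare [BGH].

**Lemma.** *If $X$ is a standard Gaussian vector in $\mathbb R^d$ and $g\in C_b^\infty(\mathbb R^d)$, then*
$$|E\nabla g(X)|^2\le\operatorname{Var}g(X)\le E|\nabla g(X)|^2 .$$

*Proof.* Integration by parts gives $E\,\partial_ig(X)=E[X_ig(X)]$. So the left inequality is Bessel's inequality for the orthonormal system $1,X_1,\dots,X_d$.

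For the right inequality, let $X'$ be an independent copy of $X$. Put $Y=X\cos\theta+X'\sin\theta$ and $Z=dY/d\theta$, for $0\le\theta\le\pi/2$. Then $Y$ and $Z$ are independent standard Gaussian vectors, and $X=Y\cos\theta-Z\sin\theta$. Integration by parts in $Z$ and the Cauchy–Schwarz inequality give
$$-\frac{d}{d\theta}E[g(X)g(Y)]=-E[g(X)\,\nabla g(Y)\cdot Z]=\sin\theta\;E[\nabla g(X)\cdot\nabla g(Y)]\le\sin\theta\;E|\nabla g(X)|^2 .$$
Integrate over $[0,\pi/2]$. ∎

### Step 1. Two projections that squeeze $\Pi$

For $n\ge1$, write $E_j=E[\,\cdot\mid\mathcal F_{j/n}]$ and $\Delta_j=\pi_{j/n}-\pi_{(j-1)/n}$. On $L^2(\mu;H)$ these are commuting orthogonal projections. The $\Delta_j$ have mutually orthogonal ranges and sum to $I$. Hence
$$P_n=\sum_{j=1}^nE_{j-1}\Delta_j\qquad\text{and}\qquad Q_n=\sum_{j=1}^nE_j\Delta_j$$
are orthogonal projections.

Every $P_nu$ is adapted, because $\pi_tE_{j-1}\Delta_ju$ vanishes for $t\le(j-1)/n$ and is $\mathcal F_t$-measurable for larger $t$. If $u$ is adapted, then $\Delta_ju$ is $\mathcal F_{j/n}$-measurable, so $Q_nu=u$. Thus $\operatorname{ran}P_n\subset L^2_a\subset\operatorname{ran}Q_n$, and
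$$\|P_nu\|\le\|\Pi u\|\le\|Q_nu\|\qquad\text{for all }u\in L^2(\mu;H). \tag{2}$$

If $u=\Phi h$ with $\Phi\in L^2(\mu)$ and $h\in H$, then
$$\|(Q_n-P_n)u\|^2=\sum_j\|E_j\Phi-E_{j-1}\Phi\|^2\,|\Delta_jh|^2\le\|\Phi\|^2\max_j|\Delta_jh|^2 .$$
This tends to $0$, because $t\mapsto\pi_th$ is uniformly continuous. Such elements span a dense subspace, and the operators $Q_n-P_n$ are uniformly bounded. Therefore
$$(Q_n-P_n)u\to0\qquad\text{for all }u\in L^2(\mu;H). \tag{3}$$

### Step 2. The same projections squeeze the variance

Let $F=\varphi(\delta h_1,\dots,\delta h_m)\in\mathcal S$, and fix $n$. For each $j$, choose an orthonormal basis of the span of $\Delta_jh_1,\dots,\Delta_jh_m$. Apply $\delta$ to this basis to obtain a standard Gaussian vector $X_j$.

The $X_j$ are independent, and $F=f(X_1,\dots,X_n)$ with $f\in C_b^\infty$. In these coordinates, $\Delta_j\nabla F$ is the gradient of $f$ in the $j$-th block, and $E_j$ integrates out $X_{j+1},\dots,X_n$.

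Freeze $X_1,\dots,X_{j-1}$ and regard $E_jF$ as a function of $X_j$. Its mean is $E_{j-1}F$. By differentiation under the integral sign, its gradient is $E_j\Delta_j\nabla F$, and the mean of this gradient is $E_{j-1}\Delta_j\nabla F$. Apply the Lemma and average over the frozen variables:
$$\|E_{j-1}\Delta_j\nabla F\|^2\le\|E_jF-E_{j-1}F\|^2\le\|E_j\Delta_j\nabla F\|^2 .$$
Each of these three families is orthogonal in $j$. Summing gives
$$\|P_n\nabla F\|\le\|F-EF\|\le\|Q_n\nabla F\| . \tag{4}$$

### Step 3. The formula

By (2) and (4), the numbers $\|\Pi\nabla F\|$ and $\|F-EF\|$ both lie between $\|P_n\nabla F\|$ and $\|Q_n\nabla F\|$. By (3), the length of this interval tends to zero. Hence
$$\|\Pi\nabla F\|=\|F-EF\|\qquad\text{for all }F\in\mathcal S. \tag{5}$$
Polarizing, and using that $\Pi$ is an orthogonal projection, we get
$$E(\Pi\nabla F,\nabla G)=E[G\,(F-EF)]\qquad\text{for all }F,G\in\mathcal S. \tag{6}$$

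For $v\in\mathcal S(B)$ and $b^*\in B^*$, take $F=\langle v,b^*\rangle$. Then $\nabla F=(\nabla v)^Tb^*$, and (6) reads
$$E\big((\Pi\nabla v)^Tb^*,\nabla G\big)=E\big[G\,\langle v-Ev,b^*\rangle\big].$$
Both sides are continuous in $v$ for the norm of $\mathbb D_{2,1}(B)$, so the identity holds on all of that space. It is exactly (1), with $K=\Pi\nabla v$ and $z=v-Ev$. Since $z$ is exhibited explicitly, no Radon–Nikodym property is needed to produce it.

### Step 4. Uniqueness

Let $K$ be weakly adapted with $\delta K=v-Ev$. Fix $b^*$ and put $u=K^Tb^*-(\Pi\nabla v)^Tb^*$. Then $u$ is adapted, and $E(u,\nabla G)=0$ for all $G\in\mathcal S$. We must show that $u=0$.

Take $G=\Phi\sin(\varepsilon\,\delta k)$, where $\Phi\in\mathcal S_t$, $k\perp\pi_tH$ and $\varepsilon>0$. Then
$$0=\varepsilon\,E\big[\Phi\cos(\varepsilon\,\delta k)\,(u,k)\big]+E\big[(u,\nabla\Phi)\sin(\varepsilon\,\delta k)\big].$$
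The last term vanishes, because $(u,\nabla\Phi)=(\pi_tu,\nabla\Phi)$ is $\mathcal F_t$-measurable, while $\sin(\varepsilon\,\delta k)$ is centred and independent of $\mathcal F_t$. Divide by $\varepsilon$ and let $\varepsilon\to0$. This gives $E[\Phi\,(u,k)]=0$ for all $\Phi\in\mathcal S_t$, that is,
$$E[(u,k)\mid\mathcal F_t]=0 .$$

Taking $t=(j-1)/n$ and $k=\Delta_jh$, for arbitrary $h\in H$, shows that $P_nu=0$. Since $Q_nu=u$, (3) gives $u=(Q_n-P_n)u\to0$. Hence $u=0$, and Theorem 1 is proved. ∎

### Two consequences

**The Itô isometry and representation theorem.** By (5), the map $F\mapsto\Pi\nabla F$ extends to an isometry $U$ from the centred elements of $L^2(\mu)$ into $L^2_a$. By Step 4, only $0\in L^2_a$ is orthogonal to its range, so $U$ is onto. By (6), $\delta(UF)=F$. Thus every adapted $u$ has a divergence, $\|\delta u\|=\|u\|$, and every centred $F\in L^2(\mu)$ is such a divergence. These are the facts that [MZ] takes as inputs.

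**Hilbert-valued variables.** Let $B$ be a separable Hilbert space with orthonormal basis $(b_i)$, and put $u_i=(\Pi\nabla v)^Tb_i$. By (5) and continuity, $\sum_i\|u_i\|^2=E\|v-Ev\|_B^2<\infty$. So $\Pi\nabla v=\sum_iu_i\otimes b_i$ is a random Hilbert–Schmidt operator, and the original statement holds literally for such $B$.

## 4. Proof of Theorem 2

Let $w$ be the canonical Brownian motion. Identify $H$ with $L^2[0,1]$, so that $\pi_t$ is multiplication by $1_{[0,t]}$ and $(\Pi u)(t)=E[u(t)\mid\mathcal F_t]$. Let $h\in H$ be the constant function $1$.

We construct finite families of functionals $F$, with uniformly bounded values and gradients, such that on most paths some member has $(\Pi\nabla F,h)$ large.

### The functionals

Choose a smooth even function $\rho:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$, is nondecreasing on $[0,\infty)$, equals $1$ outside $[-3,3]$, and satisfies $|\rho'|\le1$. Put
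$$\psi(x)=\operatorname{sgn}(x)\,\rho(x)^2,\qquad\chi=1-\rho^2 .$$
Both functions belong to $C_b^\infty$, the function $\psi$ is odd, and
$$|\psi|=1-\chi,\qquad\psi'=|\chi'|,\qquad(\psi')^2\le4(1-\chi).$$

Fix $n$. Let $I_j=((j-1)/n,j/n]$, $e_j=\sqrt n\,1_{I_j}$ and $g_j=\delta e_j$. For $J\subset\{1,\dots,n\}$, define
$$A^J_j=\prod_{i\in J,\ i<j}\chi(g_i),\qquad F_J=\sum_{j\in J}A_j^J\,\psi(g_j)\in\mathcal S .$$
Each $F_J$ is centred, because $\psi(g_j)$ is centred and independent of $A_j^J$. By telescoping,
$$\sum_{j\in J}A_j^J\,(1-\chi(g_j))=1-\prod_{j\in J}\chi(g_j)\le1 .$$
Hence $|F_J|\le1$.

The partial derivative of $F_J$ with respect to $g_j$ vanishes for $j\notin J$. For $j\in J$ it is
$$\partial_jF_J=A_j^J\big(\psi'(g_j)+\chi'(g_j)\,F_{J\cap(j,n]}\big). \tag{7}$$
Its absolute value is at most $2A_j^J\psi'(g_j)$. Since $0\le A_j^J\le1$, it follows that
$$|\nabla F_J|^2\le16\sum_{j\in J}A_j^J\,(1-\chi(g_j))\le16 .$$
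Thus the $\ell^\infty_{2^n}$-valued variable $V_n=(F_J)_J$ satisfies, pointwise,
$$\|V_n\|_{\ell^\infty}\le1,\qquad\|\nabla V_n\|_{L(H,\ell^\infty)}=\max_J|\nabla F_J|\le4 . \tag{8}$$

### Their adapted gradients

Let $t\in I_j$. In (7), the factor $A_j^J$ is $\mathcal F_t$-measurable, and $F_{J\cap(j,n]}$ is centred and independent of $\mathcal F_{j/n}$. Therefore
$$(\Pi\nabla F_J,h)=\frac1{\sqrt n}\sum_{j\in J}A_j^JZ_j,\qquad\text{where}\quad Z_j=n\int_{I_j}E[\psi'(g_j)\mid\mathcal F_t]\,dt . \tag{9}$$

The processes
$$\beta_j(s)=\sqrt n\,\Big(w\big(\tfrac{j-1+s}{n}\big)-w\big(\tfrac{j-1}{n}\big)\Big),\qquad0\le s\le1,$$
are independent standard Brownian motions. If $p_r$ denotes the $N(0,r)$ density, then
$$g_j=\beta_j(1),\qquad Z_j=\int_0^1(p_{1-s}*\psi')(\beta_j(s))\,ds .$$
So the pairs $(g_j,Z_j)$ are independent and identically distributed, with a law that does not depend on $n$. Since $0\le\psi'\le2$ and $\psi'\not\equiv0$, we have $0<Z_j\le2$. In particular,
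$$c:=E\big[Z_1\,1_{\{|g_1|\le1\}}\big]>0 .$$

Almost surely, (9) holds for all $J$ at once. On a given path, consider the set $J=\{j:|g_j|\le1\}$. For this set, every $A_j^J$ equals $1$ on that path. Hence
$$M_n:=\max_J\,(\Pi\nabla F_J,h)\ge\frac1{\sqrt n}\sum_{j=1}^nZ_j\,1_{\{|g_j|\le1\}} .$$
Chebyshev's inequality gives $\mu(M_n<c\sqrt n/2)=O(1/n)$. By the Borel–Cantelli lemma, almost surely $M_{m^4}\ge cm^2/2$ for all large $m$. Thus
$$M_{m^4}/m\to\infty\qquad\text{almost surely.} \tag{10}$$

### The example

Put
$$B=\Big(\bigoplus_{m\ge1}\ell^\infty_{2^{m^4}}\Big)_{\ell^2},\qquad v=\big(V_{m^4}/m\big)_{m\ge1}.$$
The space $B$ is separable and reflexive, being an $\ell^2$-sum of finite-dimensional spaces. The finite truncations of $v$ belong to $\mathcal S(B)$. By (8) and $\sum m^{-2}<\infty$, they converge uniformly, and their gradients converge uniformly in operator norm. So $v\in\mathbb D_{2,1}(B)$, and both $v$ and $\nabla v$ are bounded.

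Suppose that $\Pi\nabla v$ belonged to $L^2(\mu;L(H,B))$ or to $L(H,L^2(\mu;B))$. Then $y=(\Pi\nabla v)h$ would be a $B$-valued random variable satisfying, for each $b^*\in B^*$,
$$\langle y,b^*\rangle=\big(\Pi\nabla\langle v,b^*\rangle,h\big)\qquad\text{almost surely.}$$
Apply this to the countably many coordinate functionals, which have norm one. It gives $\|y\|_B\ge\sup_mM_{m^4}/m$ almost surely, contradicting (10).

Finally, by Theorem 1, any weakly adapted random operator $K$ with $v=Ev+\delta K$ would equal $\Pi\nabla v$. So no such operator exists. ∎

Since $B$ is reflexive, the example satisfies hypothesis (a). It also shows that $\Pi$ need not take values in $L(H,L^2(\mu;B))$, contrary to a remark in the erratum. This is why Theorem 1 is stated for maps $B^*\to L^2(\mu;H)$.
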